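\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal A}
\renewcommand{\L}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\s}{\boldsymbol s}
\newcommand{\w}{\boldsymbol w}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Irr}{\operatorname{Irr}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Higher derivatives of Witten zeta functions]{Flats of hyperplane arrangements and higher derivatives of Witten zeta functions at the origin}
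\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11M32, 17B22, 52C35. Secondary: 11M41, 22E46}
\keywords{Compact Lie group, hyperplane arrangement, root system, Taylor coefficient, Witten zeta function}

\begin{document}

\begin{abstract}
We prove that, for every $k$, the $k$-th derivative at the origin of a complete conical zeta function receives contributions only from the flats of dimension at most $k$. The cases $k=0,1$ are the formulas of Au and Onodera. It follows that the $k$-th derivative at the origin of any Witten zeta function reduces to series of depth at most $k$, and that after normalization these derivatives span a finite-dimensional rational vector space as the root system varies. We give an explicit formula for the third derivative, in which $\zeta(3)$ appears with a coefficient built from areas of triangles. We also evaluate $\zeta_G(0)$ and $\zeta_G'(0)$ for every compact Lie group $G$ whose zeta function is defined, without assuming that $G$ is connected or simply connected.
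\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact Lie group. The degrees of its irreducible complex representations $\varpi$ are recorded by the \emph{representation zeta function}
$$\zeta_G(s):=\sum_\varpi(\dim\varpi)^{-s},$$
which converges in a half-plane exactly when the identity component $G^\circ$ is semisimple. For $G$ connected and simply connected with root system $\Phi$, it is the \emph{Witten zeta function} $\zeta_\Phi(s)$ of \cite{Witten,Zagier}.

The first two Taylor coefficients of $\zeta_\Phi$ at the origin were computed for $A_2$ in \cite{Onodera,Romik,BD}, and in ranks two and three in \cite{Rutard,AuRank}. Au and Onodera \cite{AO} then evaluated $\zeta_\Phi(0)$ and $\zeta_\Phi'(0)$ for all root systems. Their formula for the value involves the zero-dimensional flat of the Weyl arrangement, and their formula for the derivative also involves the one-dimensional flats. In this article we extend these results to derivatives of every order, and to all compact Lie groups with semisimple identity component.

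Let $\Phi$ have rank $r$, Weyl group $W$, simple roots $\Delta=\{\alpha_1,\ldots,\alpha_r\}$, positive roots $\Phi^+$, fundamental weights $\lambda_i$ and Weyl vector $\rho=\sum\lambda_i$. For $J\subset\Delta$, let $\Phi_J$ be the parabolic subsystem, let $W_J$ be its Weyl group, and put
$$\xi_{\Phi,J}(s):=\sum_x\ \prod_{\gamma\in\Phi^+-\Phi_J}(x,\gamma^\vee)^{-s},\qquad x\in\sum_{\alpha_i\notin J}\Z_{\geq1}\lambda_i .$$
This is a series of depth $r-|J|$, and it is holomorphic at $0$ by \cite[Section 3.4]{AO}. We have $\xi_{\Phi,\Delta}=1$. At the other extreme, $\xi_\Phi:=\xi_{\Phi,\varnothing}$ is the normalized Witten zeta function $K_\Phi^{-s}\zeta_\Phi(s)$, where $K_\Phi:=\prod_{\gamma\in\Phi^+}(\rho,\gamma^\vee)$.

Our first result lowers the depth needed for the $k$-th derivative to $k$, however large the rank is.

\begin{theorem}\label{thm:witten}
Define rational numbers $c_J(m)$ by
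$$\sum_{m\geq0}c_J(m)t^m=\frac1{1-t}\prod_e\frac{t-e}{1+e},$$
where $e$ runs through the exponents of $W_J$. For every root system $\Phi$ and every $k\geq0$,
$$\xi_\Phi^{(k)}(0)=\sum_{\substack{J\subset\Delta\\ |J|\geq r-k}}c_J(k-r+|J|)\,\xi_{\Phi,J}^{(k)}(0).$$
\end{theorem}

For $k\leq1$ only the Riemann zeta function occurs on the right, and one recovers \cite[Theorems 1.1 and 1.2]{AO}. A conjecture of Au \cite{AuRank}, proved in \cite{AO}, implies that all the numbers $\xi'_\Phi(0)$ lie in the $\Q$-span of $\log\pi,\log2,\log3,\log5$. This finiteness persists at every order.

\begin{theorem}\label{thm:finite}
For each $k\geq0$, the numbers $\xi_\Phi^{(k)}(0)$, where $\Phi$ ranges over all root systems of all ranks, span a finite-dimensional vector space over $\Q$.
\end{theorem}

For $k=3$, the classical families need only one constant beyond logarithms and values of the Riemann zeta function and its derivatives.

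\begin{theorem}\label{thm:classical}
(a) For all $n\geq2$,
\begin{align*}
(-1)^{n-1}\xi'''_{A_{n-1}}(0)={}&\binom{n+2}5\xi'''_{A_2}(0)+\frac{n(n^2-1)(n^2-9)}{30}\zeta'''(0)-6\binom{n+1}5\zeta''(0)\log(2\pi)\\
&+\frac{n^2}4\binom{n-1}3\log^3(2\pi)-\frac{\zeta(3)}8\sum_{\substack{a+b+c=n\\a,b,c\geq1}}\frac{abc(c^2-1)}{ab+bc+ca}.
\end{align*}
(b) If $\Phi$ is of type $A_r$, $B_r$, $C_r$ or $D_r$, then $\xi'''_\Phi(0)$ lies in the $\Q$-span of the nine numbers
$$\xi'''_{A_2}(0),\quad\zeta'''(0),\quad\zeta(3),\quad\zeta''(0)\log2,\quad\zeta''(0)\log\pi,\quad(\log2)^j(\log\pi)^{3-j}\quad(0\leq j\leq3).$$
\end{theorem}

For example, $\xi'''_{A_3}(0)=-6\xi'''_{A_2}(0)-14\zeta'''(0)+6\zeta''(0)\log(2\pi)-4\log^3(2\pi)+\frac3{20}\zeta(3)$.

We next remove the hypotheses on $G$; the non-simply-connected case was suggested in \cite{AO}. Let $\Phi$ be the root system of $G^\circ$, and let $\Lambda_G$ be the character lattice of a maximal torus. The group $\Gamma:=G/G^\circ$ acts on $\Delta$, and for a subgroup $H$ we write $W^H$ for its fixed points in $W$. This is again a reflection group. For a finite reflection group $W'$ with exponents $e_1,\ldots,e_j$, put
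$$\varepsilon(W'):=(-1)^j\frac{e_1\cdots e_j}{|W'|}.$$

\begin{theorem}\label{thm:groups}
Let $G$ be a compact Lie group with $G^\circ$ semisimple. Then $\zeta_G(s)$ is holomorphic at $0$. If $\rho\notin\Lambda_G$, then $\zeta_G(0)=0$. If $\rho\in\Lambda_G$, then
$$\zeta_G(0)=\frac1{|\Gamma|}\sum_{\substack{g,h\in\Gamma\\gh=hg}}\rho([\tilde g,\tilde h])\,\varepsilon\bigl(W^{\langle g,h\rangle}\bigr).$$
Here $\tilde g,\tilde h\in G$ are lifts preserving a fixed pinning of $G^\circ$; their commutator is central in $G^\circ$, and the character $\rho$ takes the value $\pm1$ on it. In both cases $\zeta_G'(0)$ is given by the finite formula \eqref{eq:group-derivative}. In particular,
$$\zeta_G'(0)-|\Phi^+|\,\zeta_G(0)\log(2\pi)\in\sum_{p\ \mathrm{prime}}\Q\log p.$$
\end{theorem}

For finite $G$ the sum counts conjugacy classes. For connected and simply connected $G$ it is the value $\varepsilon(W)$ found in \cite{AO}.

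These results come from two theorems on general arrangements. Let $\Lambda$ be a lattice in an $r$-dimensional real vector space $V$. Let $\L=(L_1,\ldots,L_N)$ be nonzero rational linear forms spanning $V^*$, with repetitions allowed, and let $\A$ be the arrangement of their kernels. The \emph{complete conical zeta function} of \cite{AO} is
$$\xi_\L(s):=\sideset{}{'}\sum_{x\in\Lambda}|L_1(x)\cdots L_N(x)|^{-s},$$
where the points lying on a hyperplane are left out. Put $\langle t\rangle:=|t|$ for $t\neq0$, and $\langle0\rangle:=1$. To each flat $X$ we attach its M\"obius number $\mu(X):=\mu_\A(V,X)$ and the series
$$\eta_X(s):=\sum_{x\in X\cap\Lambda}\ \prod_{i=1}^N\langle L_i(x)\rangle^{-s},$$
in which no point is left out.

\begin{theorem}\label{thm:flats}
For every flat $X$, the function $\eta_X$ continues meromorphically to $\CC$, and
$$\eta_X(s)=C_Xs^{\dim X}+O(s^{\dim X+1}).$$
Consequently, for every $k\geq0$,
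$$\xi_\L^{(k)}(0)=\sum_{\dim X\leq k}\mu(X)\,\eta_X^{(k)}(0).$$
The constant $C_X$ is given by \eqref{eq:leading}. It is a polynomial over $\Q$, homogeneous of weight $\dim X$, in logarithms of positive rationals (of weight $1$) and the digamma and Hurwitz zeta values $\beta_m(p)$, $p\in\Q/\Z$, of \eqref{eq:beta} (of weight $m$).
\end{theorem}

The exponent $\dim X$ is optimal, since $\eta_X=(1+2\zeta(s))^{\dim X}$ for the coordinate forms on $\Z^r$. Let $n_X$ be the number of $i$ with $L_i|_X\neq0$. If $X$ is a line, let $u_X$ generate $X\cap\Lambda$ and put $m_X:=\prod_i\langle L_i(u_X)\rangle$. Then
\begin{equation}\label{eq:lines}
\eta_{\{0\}}(s)=1,\qquad\eta_X(s)=1+2m_X^{-s}\zeta(n_Xs)\quad(\dim X=1),
\end{equation}
and the cases $k=0,1$ give \cite[Theorems 1.3 and 1.4]{AO}.

For the third derivative we also need the flats of dimension two and three. Let $\mathcal H(X)$ be the set of flats of codimension one in $X$. For $S\subset\mathcal H(X)$ with $\bigcap_{Y\in S}Y=\{0\}$, let $\eta_{X,S}$ be the series obtained from $\eta_X$ by keeping only the factors with $X\cap\ker L_i\in S$. For all other $S$, put $\eta_{X,S}:=0$.

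When $\dim X=3$, choose for each $Y\in\mathcal H(X)$ a primitive integral form $\ell_Y$ on $X\cap\Lambda$ with kernel $Y$. For $|S|=4$ and $Y\in S$, let $\delta_{S,Y}$ be the absolute value of the determinant, in a basis of $X\cap\Lambda$, of the three forms indexed by $S-\{Y\}$. Call $S$ \emph{generic} if these four determinants are nonzero, and set
$$\Omega_X:=\sum_{S\text{ generic}}\Biggl(\prod_{Y\in S}\frac{n_X-n_Y}{\delta_{S,Y}}\Biggr)\sum_{Y\in S}\frac{\delta_{S,Y}^3}{n_Y}\in\Q_{\geq0}.$$

\begin{theorem}\label{thm:third}
Modulo $s^4$ we have $\xi_\L\equiv\sum_{\dim X\leq3}\mu(X)\eta_X$, where $\eta_X$ is given by \eqref{eq:lines} and by
\begin{align*}
\eta_X(s)&\equiv\sum_{|S|=3}\eta_{X,S}(s)-(|\mathcal H(X)|-3)\sum_{|S|=2}\eta_{X,S}(s)&&(\dim X=2),\\
\eta_X(s)&\equiv\sum_{|S|=3}\eta_{X,S}(s)+\frac{\zeta(3)}4\,\Omega_X\,s^3&&(\dim X=3).
\end{align*}
\end{theorem}

The series with $|S|=\dim X$ split along residue classes into products of Hurwitz zeta functions. The remaining ones reduce to Tornheim double series with congruence conditions. Thus the third derivative is determined by three hyperplanes at a time, apart from the multiple of $\zeta(3)$. Its coefficient has a geometric meaning: $\frac12\delta_{S,Y}^3/\prod_{Y'\in S}\delta_{S,Y'}$ is the lattice area of the triangle cut out on the affine plane $\ell_Y=1$ by the other three members of $S$.

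Our proofs do not use the Mellin transforms and cone valuations of \cite{AO}. We write $\eta_X$ as an integral of a product of Hurwitz zeta functions. Integrals of this kind appear in the work of Komori, Matsumoto and Tsumura \cite{KMT}. Au \cite{AuVanishing} used them to prove vanishing at negative integers, by comparing the zeros of gamma factors with a bound on the order of the poles of the integral, and we borrow this comparison. His bound excludes $s=0$, where the Hurwitz zeta functions themselves have poles. The new point is that the convention $\langle0\rangle=1$ cancels exactly the contribution of these poles. For Theorem \ref{thm:third} we give each hyperplane its own complex variable and determine the polar part at the origin, which is the source of $\zeta(3)$.

Two evaluations remain open. We do not know whether $\xi'''_{A_2}(0)$ can be expressed by more familiar constants. For $k\geq4$, we do not give closed forms for the terms $\eta_X^{(k)}(0)$ with $2\leq\dim X<k$.

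Section 2 collects preliminaries, and Section 3 contains the local analysis. Theorems \ref{thm:flats} and \ref{thm:third} are proved in Sections 4 and 5. Section 6 treats root systems, and Section 7 treats general compact Lie groups.

\section{Preliminaries}

\subsection{Hyperplane arrangements}
By the recurrence defining $\mu$, the sum $\sum_{X\ni x}\mu(X)$ equals $1$ if $x$ lies on no hyperplane and $0$ otherwise. Hence
\begin{equation}\label{eq:mobius}
\xi_\L(s)=\sum_X\mu(X)\eta_X(s).
\end{equation}
Weisner's theorem (see \cite[Lemma 2.2]{AO}) says that the sum of $\mu(X)$ over the one-dimensional flats not contained in a given hyperplane of $\A$ is $-\mu(\{0\})$. Adding over the $N$ forms gives
\begin{equation}\label{eq:weisner}
\sum_{\dim X=1}\mu(X)n_X=-N\mu(\{0\}).
\end{equation}

\subsection{Root systems and Weyl arrangements}
We use the following standard facts \cite{Humphreys,OT}. For the arrangement of an essential finite reflection group $W$ with exponents $e_i$,
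\begin{equation}\label{eq:exponents}
\sum_X\mu(X)t^{\dim X}=\prod_i(t-e_i),\qquad|W|=\prod_i(1+e_i).
\end{equation}
In particular, $\mu(\{0\})=|W|\varepsilon(W)$. Each orbit meets the closed fundamental chamber in exactly one point $x$. The stabilizer of $x$ is a parabolic subgroup $W_J$, and the flats through $x$ form the intersection poset of the arrangement of $W_J$.

Let $P$ and $Q$ be the weight and root lattices of $\Phi$. For $\Lambda=P$ and the forms $(\cdot,\gamma^\vee)$ with $\gamma\in\Phi^+$, we have $\xi_\L=|W|\xi_\Phi$.

The next lemma is classical; see \cite{Steinberg}. Let $H$ be a group acting by automorphisms of $\Phi$ that preserve $\Delta$. For an orbit $o\in\Delta/H$, put $\lambda_o:=\sum_{\alpha_i\in o}\lambda_i$. No coroot vanishes on $V^H$, because $\rho\in V^H$.

\begin{lemma}\label{lem:fold}
The group $W^H$ acts on $V^H$ as a reflection group. Its arrangement is the restriction of the Weyl arrangement, and $\sum_o\R_{>0}\lambda_o$ is a chamber.
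\end{lemma}
\begin{proof}
Let $C$ be the open dominant chamber, so that $C\cap V^H=\sum_o\R_{>0}\lambda_o$. If $wC$ meets $V^H$, then $hwh^{-1}C=wC$ for all $h\in H$, so $w\in W^H$. Thus $W^H$ is simply transitive on the chambers of the restricted arrangement.

The longest element of $W_o$ lies in $W^H$, moves $\rho$, and fixes $\lambda_{o'}$ for $o'\neq o$. It is therefore the reflection in a wall of $C\cap V^H$. By conjugation, every restricted hyperplane is a mirror. These reflections generate a group which is transitive on chambers, hence equal to $W^H$. There are no other mirrors, as $W$ acts freely on regular points.
\end{proof}

\subsection{A periodic zeta function}
For $a>0$ and $\Re s>1$, put
$$f_a(s,t):=\sum_{n\in\Z}\langle an\rangle^{-s}e^{2\pi int},\qquad\kappa(s):=\frac{(2\pi)^s}{2\Gamma(s)\cos(\pi s/2)}.$$
Hurwitz's formula \cite[Theorem 12.6]{Apostol} gives
$$f_a(s,t)=1+a^{-s}\kappa(s)\bigl(\zeta(1-s,t)+\zeta(1-s,1-t)\bigr),\qquad0<t<1.$$
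For $p\in\R/\Z$, let $p_\pm\in(0,1]$ represent $\pm p$. For $|u|<\min(p_+,p_-)$, define
$$R_a(s,p;u):=1+a^{-s}\kappa(s)\bigl(\zeta(1-s,p_++u)+\zeta(1-s,p_--u)\bigr).$$
The product $\cos(\pi s/2)R_a$ is entire in $s$ and analytic in $u$. Since $\zeta(1-s,t)=t^{s-1}+\zeta(1-s,1+t)$, we have
\begin{equation}\label{eq:split}
f_a(s,p+u)=R_a(s,p;u)+\begin{cases}a^{-s}\kappa(s)|u|^{s-1},&p=0,\\0,&p\neq0.\end{cases}
\end{equation}
Let $\psi=\Gamma'/\Gamma$. At $s=0$ we have the expansions
$$\kappa(s)=\frac s2\bigl(1+(\log(2\pi)-\psi(1))s+O(s^2)\bigr),\qquad\zeta(1-s,t)=-\frac1s-\psi(t)+O(s).$$
They show that $R_a$ vanishes at $s=0$. More precisely,
\begin{equation}\label{eq:regular}
R_a(s,p;u)=s\Bigl(\log a+\sum_{m\geq1}\beta_m(p)u^{m-1}\Bigr)+O(s^2),
\end{equation}
where
\begin{equation}\label{eq:beta}
\begin{aligned}
\beta_1(p)&:=\psi(1)-\log(2\pi)-\tfrac12\bigl(\psi(p_+)+\psi(p_-)\bigr),\\
\beta_m(p)&:=\tfrac12\bigl(\zeta(m,p_-)-(-1)^m\zeta(m,p_+)\bigr)\qquad(m\geq2).
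\end{aligned}
\end{equation}
Note that $\beta_3(0)=\zeta(3)$.

\section{Complex powers of linear forms at the origin}

Let $U$ be a $d$-dimensional real vector space with a Lebesgue measure. Let $A\subset[N]:=\{1,\ldots,N\}$, and let $(l_i)_{i\in A}$ be nonzero linear forms on $U$. For $B\subset A$, write $\rk B$ for the rank of $(l_i)_{i\in B}$, and put
$$\nu(B):=|B|-\rk B,\qquad s_B:=\sum_{i\in B}s_i.$$
The number $\nu(B)$ is the dimension of the space of linear relations, so it is nondecreasing in $B$. We abbreviate $\nu(A)$ to $\nu$.

A \emph{test function} $\phi(\s,u)$ is a smooth function which is holomorphic in $\s=(s_1,\ldots,s_N)$ and is supported, in $u$, in a fixed compact set. We write $\phi_j$ for the homogeneous part of degree $j$ of its Taylor series at $u=0$. For $\Re s_i>1$, set
$$I_A(\phi):=\int_U\phi(\s,u)\prod_{i\in A}|l_i(u)|^{s_i-1}\,du,\qquad\tilde I_A(\phi):=I_A(\phi)\prod_{i\in A}\kappa(s_i).$$
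It is well known that the poles of such integrals have order at most $d$; see \cite{Atiyah} and, for linear forms, \cite{AuVanishing}. We include a proof because we need more precise information. We say that the data are \emph{rational} if, in some coordinates, the $l_i$ have rational coefficients and the measure is a rational multiple of the standard one.

\begin{lemma}\label{lem:local}
(a) The integral $I_A(\phi)$ continues meromorphically in $\s$. Near $\s=0$ it is a finite sum of terms $g(\s)/(s_{B_1}\cdots s_{B_j})$, where $g$ is holomorphic, $j\leq\rk A$, and $B_1,\ldots,B_j$ are distinct nonempty subsets of $A$.

(b) Suppose that the data are rational, fix $\w\in\Q_{>0}^N$, and put $\D_A(\phi):=\lim_{s\to0}s^dI_A(\phi)|_{\s=s\w}$. If $\rk A<d$, then $\D_A=0$. If $\rk A=d$, then $\D_A(\phi)$ is a fixed $\Q$-linear combination of the coefficients of the polynomial $\phi_\nu(0,\cdot)$.
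\end{lemma}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. If $\rk A<d$, we integrate $\phi$ along the common kernel of the $l_i$ and apply (a) in dimension $\rk A$. This gives both assertions. Assume from now on that $\rk A=d\geq1$.

For $v\in U-\{0\}$, put $A_v:=\{i\in A:l_i(v)=0\}\subsetneq A$. Choose a complement $U_v$ of $\R v$, with the measure $dz$ for which $du=d\tau\,dz$ when $u=\tau v+z$. The forms indexed by $A_v$ satisfy the same relations on $U_v$ as on $U$. Let $z$ range over a ball about $0$ in $U_v$, so small that $l_i(v+z)\neq0$ for $i\in A-A_v$. The lines $\R(v+z)$ then form a chart of the projective space of $U$.

Cover the projective space by finitely many such charts with distinct centres, and take a subordinate partition of unity $(\omega_v)$. The substitution $u=\tau(v+z)$ gives
\begin{equation}\label{eq:polar}
I_A(\phi)=\sum_vI_{A_v}\Bigl(\omega_v(z)\,\Psi_v(\s,z)\prod_{i\in A-A_v}|l_i(v+z)|^{s_i-1}\Bigr),
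\end{equation}
where
$$\Psi_v(\s,z):=\int_\R|\tau|^{s_A-\nu-1}\phi(\s,\tau(v+z))\,d\tau.$$
Taylor expansion in $\tau$ on $[-1,1]$ continues $\Psi_v$ meromorphically, with at most simple poles at integer values of $s_A$. Near $\s=0$,
\begin{equation}\label{eq:radial}
\Psi_v(\s,z)=\frac{1+(-1)^\nu}{s_A}\,\phi_\nu(\s,v+z)+(\text{holomorphic in $\s$ and smooth in $z$}).
\end{equation}
Part (a) now follows from the induction hypothesis on the spaces $U_v$.

In (b), only the centres with $\rk A_v=d-1$ contribute. A line $\R v$ with this property lies in no chart with a different centre $\R v'$, since that would force $A_v\subset A_{v'}$. Hence every such line is a centre, and $\omega_v=1$ near $z=0$. These lines are rational, so we may take $v$ and $U_v$ rational. From \eqref{eq:polar} and \eqref{eq:radial} we obtain
\begin{equation}\label{eq:recursion}
\D_A(\phi)=\frac{1+(-1)^\nu}{\sum_{i\in A}w_i}\sum_{\R v:\ \rk A_v=d-1}\D_{A_v}\Bigl(\phi_\nu(0,v+z)\prod_{i\in A-A_v}|l_i(v+z)|^{-1}\Bigr).
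\end{equation}
The last product has rational Taylor coefficients at $z=0$, so (b) follows by induction.
\end{proof}

When there are few relations, the factors $\kappa(s_i)$ remove almost all the poles.

\begin{lemma}\label{lem:small}
(a) If $\nu\leq1$, then $\tilde I_A(\phi)$ is holomorphic at $\s=0$.

(b) Suppose that $\rk A=d\geq1$, and that $\nu(B)\leq1$ for every $B\subset A$ with $\rk B<d$. Then $s_A\tilde I_A(\phi)$ is holomorphic at $\s=0$. If $\nu$ is odd or $\phi_\nu$ is identically zero, then so is $\tilde I_A(\phi)$.
\end{lemma}
\begin{proof}
We again use induction on $d$. By \eqref{eq:polar} and \eqref{eq:radial}, part (a) in dimension $d-1$ implies part (b) in dimension $d$. To prove (a) in dimension $d$, we may assume as before that $\rk A=d$. If $\nu=1$, part (b) applies. If $\nu=0$, the $l_i$ are coordinates on $U$. Taylor expansion in each of them shows that $I_A(\phi)\prod_{i\in A}s_i$ is holomorphic at $0$, and $\kappa(0)=0$.
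\end{proof}

\section{Conical zeta function}

Let $\Lambda$ be a lattice of rank $r$. Let $\ell_1,\ldots,\ell_N$ be primitive elements of the dual lattice $\Lambda^*$ which span $V^*$, and let $a_1,\ldots,a_N$ be positive real numbers. For a unitary character $\chi$ of $\Lambda$, consider
$$\eta(\s;\chi):=\sum_{x\in\Lambda}\chi(x)\prod_{i=1}^N\langle a_i\ell_i(x)\rangle^{-s_i},\qquad\Re s_i>1.$$
We omit $\chi$ when it is trivial. Each $\eta_X(s)$ has the form $\eta(s,\ldots,s)$, for the lattice $X\cap\Lambda$ and the nonzero restrictions of the $L_i$.

\subsection{An integral representation}
The map $x\mapsto(\ell_i(x))_i$ embeds $\Lambda$ in $\Z^N$. Hence
$$\TT_\chi:=\bigl\{t\in(\R/\Z)^N:\ e^{2\pi i\sum_jt_j\ell_j(x)}=\chi(x)\text{ for all }x\in\Lambda\bigr\}$$
is a coset of the compact group $\TT:=\TT_1$. The Lie algebra of $\TT$ is
$$U:=\Bigl\{u\in\R^N:\sum_iu_i\ell_i=0\Bigr\},\qquad d:=\dim U=N-r.$$
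We give $\TT_\chi$ the invariant probability measure and $U$ the corresponding Lebesgue measure. The lattice $U\cap\Z^N$ then has covolume $1/|\pi_0(\TT)|$. We apply Section 3 to the coordinate forms $l_i(u)=u_i$, and these data are rational.

For $n\in\Z^N$, the integral of $e^{2\pi in\cdot t}$ over $\TT_\chi$ is $\chi(x)$ if $n=(\ell_i(x))_i$ with $x\in\Lambda$, and is $0$ otherwise. Therefore
\begin{equation}\label{eq:torus}
\eta(\s;\chi)=\int_{\TT_\chi}\prod_{i=1}^Nf_{a_i}(s_i,t_i)\,dt.
\end{equation}

For $p\in\TT_\chi$, let $A(p)$ be the set of $i$ such that $p_i=0$ and $u_i$ is not identically zero on $U$. Call $p$ a \emph{vertex} if $\rk A(p)=d$. Around each $p$ we take the chart $\{p+u:u\in U,\ \max|u_i|<\epsilon_p\}$, where $\epsilon_p$ is smaller than $1/2$ and than the distance from each nonzero $p_i$ to $0$. Choose a finite subcover and a subordinate partition of unity $\omega_p(u)$.

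If a vertex $p'=p+u$ lies in the chart of $p$, then $u_i=0$ for all $i\in A(p')$, so $u=0$. Thus every vertex $p$ is one of the chosen centres, and $\omega_p=1$ near $u=0$.

Insert \eqref{eq:split} in \eqref{eq:torus} and expand the product. A factor $|u_i|^{s_i-1}$ is zero when $u_i$ vanishes on $U$, so we get
\begin{equation}\label{eq:decomposition}
\eta(\s;\chi)=\sum_p\sum_{A\subset A(p)}\tilde I_A(\phi^{p,A}),\qquad\phi^{p,A}:=\omega_p(u)\prod_{i\in A}a_i^{-s_i}\prod_{i\in[N]-A}R_{a_i}(s_i,p_i;u_i).
\end{equation}

\subsection{Order of vanishing}
Theorem \ref{thm:flats} will follow from this twisted and weighted version.

\begin{theorem}\label{thm:order}
The function $\eta(\s;\chi)$ is meromorphic on $\CC^N$, and its product with $\prod_{\varnothing\neq B\subset[N]}s_B$ is holomorphic at $0$. For $\w\in\Q_{>0}^N$ we have $\eta(s\w;\chi)=Cs^r+O(s^{r+1})$, where
\begin{equation}\label{eq:leading}
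C=w_1\cdots w_N\sum_{p\ \mathrm{vertex}}\ \sum_{\substack{A\subset A(p)\\\rk A=d}}2^{-|A|}\,\D_A\Biggl(\prod_{i\in[N]-A}\Bigl(\log a_i+\sum_{m\geq1}\beta_m(p_i)u_i^{m-1}\Bigr)\Biggr)
\end{equation}
and $\D_A$ is computed by the recursion \eqref{eq:recursion}.
\end{theorem}
\begin{proof}
The first sentence follows from \eqref{eq:decomposition} and Lemma \ref{lem:local}(a). Now put $\s=s\w$ in one term of \eqref{eq:decomposition}. Each $i\in A$ contributes the factor $\kappa(w_is)=w_is/2+O(s^2)$. Each $i\notin A$ contributes a factor divisible by $s$, by \eqref{eq:regular}. The term is therefore $s^N$ times an integral whose pole has order at most $d=N-r$. Its coefficient of $s^r$ is given by \eqref{eq:regular} and Lemma \ref{lem:local}(b).
\end{proof}

\begin{lemma}\label{lem:torsion}
Let $q\geq1$ be an integer such that $q\Lambda^*\subset\sum_{i\in B}\Z\ell_i$ for every basis $(\ell_i)_{i\in B}$ of $V^*$. Then $qp=0$ for every vertex $p$ of $\TT$.
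\end{lemma}
\begin{proof}
A relation among the $\ell_i$ with $i\notin A(p)$ is an element of $U$ whose coordinates in $A(p)$ vanish, so it is zero. Hence $p$ is supported on a basis $B$. Lift the $p_i$ with $i\in B$ to $\R$. The condition $p\in\TT$ says that $\sum_{i\in B}p_i\ell_i\in\Lambda^*$, so $qp_i\in\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flats}]
Apply Theorem \ref{thm:order} to $X\cap\Lambda$ with $\w=(1,\ldots,1)$, and use \eqref{eq:mobius}. It remains to describe $C_X$. The $a_i$ are rational, and the vertices are rational by Lemma \ref{lem:torsion}. In \eqref{eq:leading}, the functional $\D_A$ has rational coefficients and sees only the terms of degree $|A|-d$ in $u$. These have weight $(|A|-d)+(N-|A|)=N-d$, which is the rank of the lattice.
\end{proof}

\subsection{Periodic coefficients}
Let $b:\Lambda\to\CC$ be invariant under translation by $q\Lambda$, and let $\xi_\L(s;b)$ be the series $\xi_\L(s)$ with the coefficient $b(x)$ inserted. Indicator functions of cosets give the rationally translated sums proposed in \cite{AO}.

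\begin{corollary}\label{cor:periodic}
The function $\xi_\L(s;b)$ is holomorphic at $0$, with $\xi_\L(0;b)=b(0)\mu(\{0\})$ and
\begin{multline*}
\xi_\L'(0;b)=Nb(0)\mu(\{0\})\log(2\pi)\\
+\sum_{\dim X=1}\mu(X)\Biggl(b(0)\log m_X+n_X\sum_{j=1}^{q-1}\bigl(b(0)-b(ju_X)\bigr)\log\Bigl(2\sin\frac{\pi j}q\Bigr)\Biggr).
\end{multline*}
\end{corollary}
\begin{proof}
Identity \eqref{eq:mobius} remains true with $b$ inserted, and $b$ is a linear combination of characters. By Theorem \ref{thm:order}, the flats of dimension at least two contribute $O(s^2)$. For constant $b$, the result follows from \eqref{eq:lines} and \eqref{eq:weisner}. We may therefore assume that $b(0)=0$. A line $X$ then contributes $\mu(X)$ times
$$(m_Xq^{n_X})^{-s}\sum_{j=1}^{q-1}b(ju_X)\bigl(\zeta(n_Xs,j/q)+\zeta(n_Xs,1-j/q)\bigr).$$
By Lerch's formula, $\zeta(s,t)+\zeta(s,1-t)=-s\log(2\sin\pi t)+O(s^2)$, which gives the result.
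\end{proof}

\section{Third derivative of $\xi_\L(s)$ at the origin}

We keep the notation of Section 4, with $\chi=1$. Throughout this section $r\in\{2,3\}$, and the $\ell_i$ are pairwise non-proportional. For $B\subset[N]$, let $\eta_B(\s)$ be the series formed with the $\ell_i$, $i\in B$, if these span $V^*$, and let $\eta_B:=0$ otherwise. Write $\hat h:=[N]-\{h\}$.

\begin{lemma}\label{lem:delete}
The restriction of $\eta(\s)$ to the hyperplane $s_h=0$ is $\eta_{\hat h}(\s)$.
\end{lemma}
\begin{proof}
If the remaining forms span $V^*$, the series converges for $s_h$ near $0$ when the other $\Re s_i$ are large, and the claim follows by continuation. Otherwise $u_h$ vanishes on $U$. Each term of \eqref{eq:decomposition} is then $R_{a_h}(s_h,p_h;0)$ times a function of the other variables, so it vanishes at $s_h=0$.
\end{proof}

Suppose that $r=3$. Let $\omega$ be a smooth compactly supported function on $U$ which equals $1$ near $0$, and define
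$$\Theta_h(\s):=s_{\hat h}\,\tilde I_{\hat h}(u_h^2\,\omega).$$
If some coordinate vanishes identically on $U$, we put $\Theta_h:=0$, in agreement with the defining integral.

\begin{lemma}\label{lem:polarpart}
If $r=2$, then $\eta(\s)$ is holomorphic at $0$. If $r=3$, then the $\Theta_h$ are holomorphic at $0$, and
$$\eta(\s)=g(\s)+\sum_{h=1}^N\frac{g_h(\s)\Theta_h(\s)}{s_{\hat h}},$$
where $g$ and $g_h$ are holomorphic at $0$ and $g_h(\s)=\zeta(3)s_h+O(|\s|^2)$.
\end{lemma}
\begin{proof}
For $N=r$, only $A=\varnothing$ occurs in \eqref{eq:decomposition} and the claim is clear. Let $N>r$. The linear relations among the coordinates on $U$ are the vectors $(\ell_i(x))_i$ with $x\in V$. Hence
$$\nu(A)=\dim\bigcap_{i\notin A}\ker\ell_i.$$
If $|A|\leq N-2$, then $\nu(A)\leq r-2\leq1$, and the corresponding terms of \eqref{eq:decomposition} are holomorphic at $0$ by Lemma \ref{lem:small}(a). The remaining sets, namely the $\hat h$ and $[N]$, have rank $d$. So Lemma \ref{lem:small}(b) applies to those that occur, and in particular $\Theta_h$ is holomorphic.

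These sets occur only for $p=0$. Indeed, if $p_i=0$ for all $i\neq h$, then $p_h=0$ because $\ell_h$ is primitive. The point $0$ is a vertex, so $\omega_0=1$ near $u=0$.

For $A=[N]$, the test function is constant in $u$ near $0$, so the term is holomorphic. For $A=\hat h$ we have $\nu(A)=r-1$, so the term is holomorphic if $r=2$. If $r=3$, the quadratic part of $\phi^{0,\hat h}$ is $g_h(\s)u_h^2$, where $g_h=\beta_3(0)s_h+O(|\s|^2)$ by \eqref{eq:regular}. We conclude by applying Lemma \ref{lem:small}(b) to $\phi^{0,\hat h}-g_hu_h^2\omega$.
\end{proof}

For a four-element set $S\subset[N]$, define the determinants $\delta_{S,i}$ and genericity as in the introduction.

\begin{lemma}\label{lem:area}
For $r=3$ and any choice of $\omega$,
$$\Theta_h(\s)=\frac14\sum_{\substack{S\ \mathrm{generic}\\h\in S}}\delta_{S,h}^2\prod_{i\in S-\{h\}}\frac{s_i}{\delta_{S,i}}+O(|\s|^4).$$
\end{lemma}
\begin{proof}
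If a coordinate $u_i$ vanishes on $U$, the forms other than $\ell_i$ have rank two. There are then no generic sets, and $\Theta_h=0$. Assume that no coordinate vanishes, so that $N\geq4$. We use induction on $N$.

Let $N=4$ and write $\delta_i:=\delta_{[4],i}$. By Cramer's rule, $U$ is parametrized by $u_i=\pm\delta_i\tau$ with $\tau\in\R$. The homomorphism $t_h:\TT\to\R/\Z$ is onto, with kernel of order $\delta_h$. Hence the measure on $U$ is $|du_h|/\delta_h=d\tau$, and
$$\Theta_h=\delta_h^2\prod_{i\neq h}\kappa(s_i)\delta_i^{s_i-1}\cdot s_{\hat h}\int_\R|\tau|^{s_{\hat h}-1}\omega\,d\tau.$$
The product of $s_{\hat h}$ and the integral is $2+O(|\s|)$, and $\kappa(s_i)=s_i/2+O(s_i^2)$. This proves the formula for $N=4$.

Let $N\geq5$ and $i\neq h$. Since $\Theta_h$ is holomorphic at $0$, it is holomorphic at the generic points of the hyperplane $s_i=0$. We compute it at such a point, with $\Re s_j>1$ for $j\neq i$, by letting $s_i\downarrow0$. In this limit $\kappa(s_i)|u_i|^{s_i-1}du_i$ tends to the Dirac measure at $0$, when tested against continuous functions of compact support.

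The Haar measure of $\TT$ decomposes into that of $\R/\Z$ and that of the kernel of $t_i$. This kernel is the group $\TT$ of the family with $\ell_i$ deleted. Thus $\Theta_h|_{s_i=0}$ is the function $\Theta_h$ of the smaller family, and the claimed cubic polynomial restricts in the same way. A monomial of degree at most three omits one of the $N-1\geq4$ variables $s_i$ with $i\neq h$. The induction hypothesis therefore determines all the coefficients in question.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:third}]
The first congruence follows from Theorem \ref{thm:flats}. Let $Y\in\mathcal H(X)$. Exactly $w_Y:=n_X-n_Y$ of the $L_i$ restrict on $X$ to nonzero multiples of the primitive form $\ell_Y$ with kernel $Y$. Together they contribute the factor $\langle a_Y\ell_Y(x)\rangle^{-w_Ys}$, where $a_Y$ is the geometric mean of the absolute values of the multipliers. So $\eta_X(s)=\eta(s\w)$ and $\eta_{X,S}(s)=\eta_S(s\w)$ for a family of pairwise non-proportional forms. We now write $N=|\mathcal H(X)|$.

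Let $r=2$. Then $\eta(\s)$ is a power series. Let $\Pi_S$ be the sum of its terms that involve exactly the variables indexed by $S$. Lemma \ref{lem:delete} gives $\eta_S=\sum_{B\subset S}\Pi_B$, and so $\Pi_B=0$ for $|B|\leq1$. It follows that
$$\sum_{|S|=2}\eta_S=\sum_{|S|=2}\Pi_S,\qquad\sum_{|S|=3}\eta_S=\sum_{|S|=3}\Pi_S+(N-2)\sum_{|S|=2}\Pi_S.$$
Since $\Pi_S=O(|\s|^4)$ for $|S|\geq4$, the formula for $\dim X=2$ follows.

Let $r=3$. By Lemma \ref{lem:polarpart}, $\eta(\s)$ expands into homogeneous rational functions of degrees $0,1,2,\ldots$. Let $\Pi$ be the part of degree at most three of
$$\eta(\s)-\sum_{|B|=3}\eta_B(\s)-\frac{\zeta(3)}4\sum_{S\text{ generic}}\Biggl(\prod_{i\in S}\frac{s_i}{\delta_{S,i}}\Biggr)\sum_{h\in S}\frac{\delta_{S,h}^3}{s_{\hat h}}.$$
Lemmas \ref{lem:polarpart} and \ref{lem:area} show that $\Pi$ is a polynomial. We prove that $\Pi=0$ by induction on $N$, the case $N=3$ being trivial.

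Let $N\geq4$. By Lemma \ref{lem:delete}, the restriction $\Pi|_{s_i=0}$ is the corresponding polynomial of the family with $\ell_i$ deleted, or is zero if that family does not span. So $\Pi$ is divisible by $s_1\cdots s_N$, and it vanishes because its degree is at most three. Finally, put $\s=s\w$ and note that $\sum_{Y'\neq Y}w_{Y'}=n_Y$.
\end{proof}

\begin{example}
The forms $m,n,m+n,m-n$ on $\Z^2$ give $\xi_\L=8\xi_{B_2}$. Theorem \ref{thm:third} for $X=V$, together with \eqref{eq:triples} below, gives the following congruence modulo $s^4$, where $y=2^{-s}$:
\begin{align*}
8\xi_{B_2}(s)\equiv{}&(12+4y^{-1}+8y^2)\xi_{A_2}(s)-3-(20+4y)\zeta(s)-(24-8y+8y^2)\zeta(s)^2\\
&+(16+8y)\zeta(2s)-(4+4y)\zeta(3s).
\end{align*}
Its first two coefficients give the known values $\xi_{B_2}(0)=\frac38$ and $\xi_{B_2}'(0)=\frac32\log(2\pi)-\frac14\log2$.
\end{example}

\section{Derivatives of Witten zeta functions at the origin}

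\subsection{Derivatives of arbitrary order}

\begin{proof}[Proof of Theorem \ref{thm:witten}]
By Theorem \ref{thm:flats}, the function $\xi_\Phi$ agrees modulo $s^{k+1}$ with the continuation of
$$\frac1{|W|}\sum_{\dim X\leq k}\mu(X)\eta_X(s)=\frac1{|W|}\sum_{x\in P}\Biggl(\sum_{\substack{X\ni x\\\dim X\leq k}}\mu(X)\Biggr)\prod_{\gamma\in\Phi^+}\langle(x,\gamma^\vee)\rangle^{-s}.$$
The summand is $W$-invariant. The dominant weights $x$ with stabilizer $W_J$ are exactly those occurring in $\xi_{\Phi,J}$, and their orbits have $|W|/|W_J|$ elements. For such an $x$, applying \eqref{eq:exponents} to $W_J$ gives
$$\frac1{|W_J|}\sum_{X\ni x}\mu(X)t^{\dim X}=t^{r-|J|}\prod_e\frac{t-e}{1+e}.$$
The sum of the coefficients of $t^0,\ldots,t^k$ is $c_J(k-r+|J|)$ if $|J|\geq r-k$, and is zero otherwise.
\end{proof}

We next describe the flats of the classical root systems. In standard coordinates, $P$ is $\Z^r$ or $\Z^r\cup(\Z+\frac12)^r$, and the coroots are, up to sign, among the forms $x_i$, $2x_i$, $x_i\pm x_{i'}$. For $A_r$ we use here the normalization $x_{r+1}=0$. A flat $X$ of dimension $j$ has coordinates $y_1,\ldots,y_j$ in which each $x_i$ is $0$ or some $\pm y_l$. Thus $X\cap P$ is $\Z^j$ or $\Z^j\cup(\Z+\frac12)^j$, and the nonzero restrictions of the coroots are, up to sign, among
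\begin{equation}\label{eq:list}
y_l,\qquad2y_l,\qquad y_l\pm y_{l'}\quad(l\neq l').
\end{equation}
For either lattice, the associated primitive forms again belong to \eqref{eq:list}, and the multipliers $a_i$ are powers of $2$.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $\Phi$ be classical and $\dim X\leq k$. By the description above, $\eta_X(s)=\eta(s\w)$, where the positive integers $w_i$ count repeated forms and $\eta(\s)$ belongs to a finite list depending only on $k$. By Theorem \ref{thm:order}, each function in the list is $g(\s)/D(\s)$, with $g$ holomorphic at $0$ and $D$ a product of forms $s_B$. Since $D(\w)\in\Q_{>0}$, the coefficient of $s^k$ in $\eta(s\w)$ is a rational combination of the finitely many Taylor coefficients of $g$ of degree $k+\deg D$.

Theorem \ref{thm:flats} now proves the claim for the classical root systems. There are only five other irreducible ones. Finally, $\xi_\Phi$ is the product of the functions of the irreducible components of $\Phi$, and these are rational at $0$. By the Leibniz rule, $\xi^{(k)}_\Phi(0)$ is a rational combination of products of at most $k$ numbers $\xi_{\Phi'}^{(j)}(0)$, with $\Phi'$ irreducible and $1\leq j\leq k$. Such products span a finite-dimensional space.
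\end{proof}

\subsection{The third derivative for classical root systems}

\begin{proof}[Proof of Theorem \ref{thm:classical}(a)]
A flat of $A_{n-1}$ is a partition of $[n]$ into blocks, say of sizes $b_1,\ldots,b_j$. It has dimension $j-1$ and M\"obius number $(-1)^{n-j}\prod(b_i-1)!$. Its series is
$$\eta_{b_1,\ldots,b_j}(s)=\sum_{y\in\Z^j/\Z(1,\ldots,1)}\ \prod_{l<l'}\langle y_l-y_{l'}\rangle^{-b_lb_{l'}s}.$$
Counting ordered partitions, we find that modulo $s^4$,
\begin{equation}\label{eq:typeA}
(-1)^n\xi_{A_{n-1}}(s)\equiv\sum_{j=1}^4\frac{(-1)^j}{j!}\sum_{b_1+\cdots+b_j=n}\frac{\eta_{b_1,\ldots,b_j}(s)}{b_1\cdots b_j}.
\end{equation}
Put $\theta(s):=1+2\zeta(s)=\theta_1s+\theta_2s^2+\theta_3s^3+\cdots$, so that $\theta_1=-\log(2\pi)$, $\theta_2=\zeta''(0)$ and $\theta_3=\zeta'''(0)/3$. We have $\eta_{a,b}(s)=\theta(abs)$. By Lemmas \ref{lem:delete} and \ref{lem:polarpart}, there is an absolute constant $T$ with
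$$\eta_{a,b,c}(s)\equiv\theta(abs)\theta(acs)+\theta(abs)\theta(bcs)+\theta(acs)\theta(bcs)+T(abc)^2s^3.$$

For $j=4$, the hyperplanes correspond to the edges of the complete graph on four vertices, and all nonzero determinants are $\pm1$. The bases are the spanning trees, whose total weight is $abcd\,n^2$ by Cayley's formula. The generic sets are the three $4$-cycles. Each has weight $(abcd)^2$, and each edge lies on two of them. Theorem \ref{thm:third} gives
$$\eta_{a,b,c,d}(s)\equiv\Bigl(abcd\,n^2\theta_1^3+\frac{\zeta(3)}2(abcd)^2\sum_Y\frac1{n_Y}\Bigr)s^3,$$
where $n_Y=ab+(a+b)(c+d)$ for the edge $Y$ joining the last two blocks.

We insert these expressions in \eqref{eq:typeA} and use the symmetry in the block sizes. With each sum taken over the compositions of $n$ into the indicated parts,
\begin{multline*}
(-1)^n\xi'''_{A_{n-1}}(0)=3\theta_3\sum_{a,b}a^2b^2-6\theta_1\theta_2\sum_{a,b,c}a^2b-T\sum_{a,b,c}abc\\
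+\frac{n^2}4\binom{n-1}3\theta_1^3+\frac{\zeta(3)}8\sum_{a,b,c,d}\frac{6abcd}{ab+(a+b)(c+d)}.
\end{multline*}
The first three sums equal $\frac{n^5-n}{30}$, $\binom{n+2}5+\binom{n+1}5$ and $\binom{n+2}5$. In the last one we use $\sum_{c+d=m}6cd=m(m^2-1)$. The case $n=3$ gives $T=\xi'''_{A_2}(0)+8\zeta'''(0)-6\theta_1\theta_2$, and substituting this value yields the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}(b)]
Give weight $1$ to $\log2$ and $\log\pi$, weight $2$ to $\zeta''(0)$, and weight $3$ to $\zeta'''(0)$, $\zeta(3)$ and $\xi'''_{A_2}(0)$. Call a power series \emph{good} if, for each $j\leq3$, its coefficient of $s^j$ is a rational combination of monomials of weight $j$. The good series form a $\Q$-algebra containing $2^{ws}$ and $\zeta(ws)$ for $w\in\Q$. It also contains $\xi_{A_2}(s)$, by \eqref{eq:typeA} with $n=3$. We must show that $\eta_X$ is good when $\dim X\leq3$. For $\dim X\leq1$ this follows from \eqref{eq:lines}.

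Let $\dim X=3$. Regard a basis chosen from \eqref{eq:list} as a graph with edges $y_l\pm y_{l'}$. Each component contains a form $y_l$ or $2y_l$, or else a cycle along which a signed sum of the edges is $2y_l$. It follows that the basis generates a group containing every $2y_l$, and hence containing $2(X\cap P)^*$. By Lemma \ref{lem:torsion}, only $p_i\in\{0,\frac12\}$ occur in \eqref{eq:leading}. At these two points, $\beta_1$ equals $-\log(2\pi)$ and $-\log(\pi/2)$, $\beta_2$ vanishes, and $\beta_3$ equals $\zeta(3)$ and $7\zeta(3)$. So $\eta_X$ is good.

Let $\dim X=2$. In suitable coordinates $(m,n)\in\Z^2$ on the lattice, the primitive forms are among $m,n,m+n,m-n$. For the half-integral lattice one takes $m=y_1+y_2$ and $n=y_1-y_2$. The numbers $a_Y$ are rational powers of $2$. A pair of these forms maps $\Z^2$ onto $\Z^2$ or onto the pairs of equal parity. Hence, for $|S|=2$, the series $\eta_S(s\w)$ is good for all positive rational $\w$.

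For $|S|=3$, we have $\eta_S(\s)=\sum_{B\subset S,|B|=2}\eta_B(\s)+T_Ss_1s_2s_3+O(|\s|^4)$ with a constant $T_S$. It therefore suffices to show that $\eta_S(s,s,s)$ is good. The points on the three lines contribute a good series. The other points contribute a factor $2^{ws}$, $w\in\Q$, times one of
\begin{equation}\label{eq:triples}
\begin{aligned}
\sideset{}{'}\sum_{m,n}|mn(m+n)|^{-s}&=6\xi_{A_2}(s),\\
\sideset{}{'}\sum_{m,n}|m(m+n)(m-n)|^{-s}&=2^{s+1}(1+2\cdot8^{-s})\xi_{A_2}(s).
\end{aligned}
\end{equation}
To prove the second identity, write its left side as $2^s\sum|xyz|^{-s}$, taken over nonzero integers with $x+y+z=0$ and $z$ even. The solutions with three even entries contribute $8^{-s}\cdot6\xi_{A_2}(s)$. Every other solution of $x+y+z=0$ has exactly one even entry, so those with $z$ even contribute $\frac13(1-8^{-s})\cdot6\xi_{A_2}(s)$. Both series in \eqref{eq:triples} are good, and Theorem \ref{thm:third} completes the proof.
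\end{proof}

\section{Compact Lie groups}

Let $G^\circ$ be semisimple with centre $Z$. The automorphism group of $G^\circ$ is the semidirect product of the inner automorphisms and the stabilizer of a pinning \cite[Chapter IX, \S4.10]{Bourbaki}. Hence the elements of $G$ that preserve a fixed pinning form a finite group $F$ with $G=G^\circ F$ and $F\cap G^\circ=Z$. In this section, $H$ and $H'$ run over the subgroups of $F$ containing $Z$, and $\mu_F$ is the M\"obius function of this poset.

\subsection{Reduction to conical zeta functions}
Let $\lambda\in P^H$. If $\lambda\in\Lambda_G$, let $\Irr(H|\lambda)$ be the set of irreducible representations of $H$ on which $Z$ acts by $\lambda|_Z$. Otherwise let it be empty. For $x\in P^H$, define the finite Dirichlet series
$$B_H(x;s):=[F:H]^{-1-s}\sum_{\sigma\in\Irr(H|x-\rho)}(\dim\sigma)^{-s},\qquad b_H(x;s):=\sum_{H'\subset H}\mu_F(H',H)B_{H'}(x;s).$$
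Let $\L_H$ be the family of the $|\Phi^+|$ positive coroots, restricted to the lattice $P^H$.

\begin{proposition}\label{prop:reduction}
We have
$$K_\Phi^{-s}\zeta_G(s)=\sum_H\frac1{|W^H|}\,\xi_{\L_H}\bigl(s;b_H(\cdot\,;s)\bigr).$$
Moreover, $b_H(x;s)$ depends on $x$ only through the cyclic subgroup of $P/Q$ that $x$ generates.
\end{proposition}
\begin{proof}
We use Clifford theory, as is standard for disconnected groups; compare \cite{AHR}. The group $G$ is the quotient of $G^\circ\rtimes F$ by $\{(z,z^{-1}):z\in Z\}$. Let $\lambda\in\Lambda_G$ be dominant, with stabilizer $F_\lambda$. The irreducible representation $V_\lambda$ of $G^\circ$ extends to $G^\circ\rtimes F_\lambda$, if we normalize the intertwining operators to fix a highest weight vector. The subgroup $Z\subset F_\lambda$ then acts trivially.

The irreducible representations of $G^\circ\rtimes F$ are induced from the $V_\lambda\otimes\sigma$, with $\lambda$ taken modulo $F$ and $\sigma\in\Irr(F_\lambda)$. Such a representation descends to $G$ exactly when $\sigma\in\Irr(F_\lambda|\lambda)$. Its degree is $[F:F_\lambda]\dim V_\lambda\dim\sigma$. Putting $x=\lambda+\rho$ and using Weyl's dimension formula, we obtain
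$$K_\Phi^{-s}\zeta_G(s)=\sum_xB_{F_x}(x;s)\prod_{\gamma\in\Phi^+}(x,\gamma^\vee)^{-s},$$
where $x$ runs over the strictly dominant elements of $P$.

Now substitute $B_{F_x}=\sum_{H\subset F_x}b_H$. For fixed $H$, the sum runs over the strictly dominant elements of $P^H$. The function $b_H$ depends only on $x$ modulo $Q$, and $W$ acts trivially on $P/Q$. Lemma \ref{lem:fold} therefore gives the first assertion.

Let $a$ be an integer prime to $2|F||P/Q|$. Since $2\rho\in Q$, we have $ax-\rho\equiv a(x-\rho)$ modulo $Q$. Also, $a\lambda\in\Lambda_G$ if and only if $\lambda\in\Lambda_G$. The Galois automorphism raising the $|F|$-th roots of unity to the power $a$ gives a degree-preserving bijection $\Irr(H'|\lambda)\to\Irr(H'|a\lambda)$. Thus $b_H(ax;s)=b_H(x;s)$. Every unit modulo $|P/Q|$ is represented by such an $a$, which proves the second assertion.
\end{proof}

By the second assertion and M\"obius inversion over cyclic subgroups, $b_H$ is a combination of indicator functions of finite-index sublattices of $P^H$. So $K_\Phi^{-s}\zeta_G(s)$ is a finite combination of complete conical zeta functions, with finite Dirichlet series as coefficients. In this way Theorems \ref{thm:flats} and \ref{thm:third} apply to the higher derivatives of every $\zeta_G$.

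\subsection{The value and the first derivative}
Put $q:=|P/Q|$ and $b_H(x):=b_H(x;0)\in\Q$. For $o\in\Delta/H$, let $W^H_{(o)}$ be the stabilizer of $\lambda_o$ in $W^H$. Let $n_o$ and $m_o$ be the number and the product of the nonzero values $(\lambda_o,\gamma^\vee)$, as $\gamma$ runs over $\Phi^+$. The formula announced in Theorem \ref{thm:groups} is
\begin{multline}\label{eq:group-derivative}
\zeta_G'(0)=\zeta_G(0)\log\bigl((2\pi)^{|\Phi^+|}K_\Phi\bigr)+\sum_H\varepsilon(W^H)\,\frac{\partial b_H}{\partial s}(0;0)\\
+\frac12\sum_H\sum_{o\in\Delta/H}\varepsilon\bigl(W^H_{(o)}\bigr)\Biggl(b_H(0)\log m_o+n_o\sum_{p^j\mid q}\Bigl(b_H(0)-b_H\bigl(\tfrac q{p^j}\lambda_o\bigr)\Bigr)\log p\Biggr),
\end{multline}
where $p^j$ runs over the prime powers greater than $1$ that divide $q$.

\begin{proof}[Proof of Theorem \ref{thm:groups}]
By Proposition \ref{prop:reduction}, Corollary \ref{cor:periodic} and Lemma \ref{lem:fold}, the function $\zeta_G$ is holomorphic at $0$, and
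$$\zeta_G(0)=\sum_H\varepsilon(W^H)b_H(0).$$
If $\rho\notin\Lambda_G$, every $b_H(0)$ vanishes. Otherwise $\rho|_Z$ is an $F$-invariant character of order at most two.

By Frobenius' formula, an element $z\in H$ is the commutator of exactly $|H|\sum_\sigma\operatorname{tr}\sigma(z)/\dim\sigma$ pairs in $H^2$, where $\sigma$ runs over $\Irr(H)$. Multiply by $\rho(z)$ and sum over $z\in Z$. Each $\sigma|_Z$ either is a multiple of $\rho|_Z$ or does not contain it, so the result is $|H||Z||\Irr(H|\rho)|$. Hence
$$B_H(0;0)=\frac1{|F||Z|}\sum_{\substack{g,h\in H\\ [g,h]\in Z}}\rho([g,h]).$$
By M\"obius inversion, $b_H(0)$ is the same sum restricted to the pairs with $\langle Z,g,h\rangle=H$. The summand depends only on the images of $g$ and $h$ in $\Gamma=F/Z$, because $Z$ becomes central in $F/\ker(\rho|_Z)$. Since $|F||Z|=|\Gamma||Z|^2$, the formula for $\zeta_G(0)$ follows.

For the derivative, we apply Corollary \ref{cor:periodic} to each term of Proposition \ref{prop:reduction}. The dependence of $b_H$ on $s$ gives the second term of \eqref{eq:group-derivative}. Each line $X$ of the arrangement of $W^H$ consists of two rays, and each ray is conjugate to exactly one $\R_{>0}\lambda_o$. That orbit has $|W^H|/|W^H_{(o)}|$ rays, and $\mu(X)=|W^H_{(o)}|\,\varepsilon(W^H_{(o)})$. This accounts for the factor $\frac12\varepsilon(W^H_{(o)})$.

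By Proposition \ref{prop:reduction}, $b_H(l\lambda_o)$ depends only on the order $m$ of $l$ in $\Z/q\Z$. For $m>1$, the product of $2\sin(\pi l/q)$ over the $l\in\{1,\ldots,q-1\}$ of order $m$ is the value at $1$ of the $m$-th cyclotomic polynomial. This value is $p$ if $m$ is a power of the prime $p$, and is $1$ otherwise. This proves \eqref{eq:group-derivative}. Apart from $|\Phi^+|\zeta_G(0)\log(2\pi)$, all its terms are rational combinations of logarithms of positive integers.
\end{proof}

\begin{example}
Let $G$ be connected. Then $F=Z$, and $b_Z$ is the indicator function of $\rho+\Lambda_G$. Put $\varepsilon_i:=\varepsilon(W_{\Delta-\{\alpha_i\}})$ and $n_i:=|\Phi^+-\Phi_{\Delta-\{\alpha_i\}}|$, and let $d_i$ be the order of $\lambda_i$ in $P/\Lambda_G$. If $\rho\in\Lambda_G$, then
$$\zeta_G(0)=\zeta_\Phi(0),\qquad\zeta_G'(0)=\zeta_\Phi'(0)+\frac12\sum_{i=1}^r\varepsilon_in_i\log d_i.$$
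If $\rho\notin\Lambda_G$, then
$$\zeta_G(0)=0,\qquad\zeta_G'(0)=-\frac{\log2}2\sum_{i:\ \rho\in\Z\lambda_i+\Lambda_G}\varepsilon_in_i.$$
For $G=\mathrm{PSU}(n)$ with $n$ even, the last expression is $-\frac12(n-n')\log2$, where $n'$ is the odd part of $n$. For $n=2$ this agrees with $\zeta_{\mathrm{SO}(3)}(s)=(1-2^{-s})\zeta(s)$.
\end{example}

\end{document}
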